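# A short proof of the classification of anchored planar algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henriques, Penneys and Tener proved that anchored planar algebras in a braided pivotal category $\mathcal C$ are equivalent to pointed pivotal module tensor categories over $\mathcal C$. We give a short proof in the same generality. Cutting a tangle along its anchor lines leaves a Temperley–Lieb diagram, and this gives a closed formula for the action of every tangle. The proof needs no ribbon braid groups, no stratification of the space of tangles, and no calculus of categorified traces.

## 1. Introduction

Throughout, $\mathcal C$ is a linear braided pivotal category which has finite direct sums and is idempotent complete. We do not assume that it is semisimple, finite or ribbon. Definitions are recalled in §2.

**Theorem 1** (Henriques–Penneys–Tener [HPT1, Theorem A]). *The category of anchored planar algebras in $\mathcal C$ is equivalent to the category $\mathsf{ModTens}_*$ of pointed pivotal module tensor categories over $\mathcal C$ whose action functor has a right adjoint $\operatorname{Tr}$. The algebra corresponding to $(\mathcal M,m)$ has box objects $\operatorname{Tr}(m^{\otimes k})$.*

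**Previous work.** The only proof I know is the original one, in [HPT1, §§4–7 and Appendix A]. It first constructs algebras from generators subject to nine families of relations. That step uses a stratification of the space of tangles, six kinds of moves, a standard-form algorithm and the ribbon braid groups. The relations are then verified with the calculus of strings on tubes developed in a separate paper [HPT2]. Finally, an inverse functor is built and the two composites are compared with the identity.

The later papers [HPT3, Hu] rely on the theorem. Related results [MP, MPP, De] classify monoidal categories enriched in a braided category, but do not treat tangles or pivotal structures.

**What is new.** The statement is not new. The proof is, and it rests on three simplifications.

1. The action of an arbitrary tangle is defined by one formula, (9). Its isotopy invariance comes down to one move, and that move to the identity $(S\otimes1)\cup=(1\otimes S^*)\cup$. This replaces [HPT1, §§4–5 and Appendix A] and every use of [HPT2].
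2. Module tensor categories are strictified once, so that the half-braiding with the generator becomes the identity. No coherence isomorphisms appear afterwards.
3. We prove the equivalence without the twist axiom and without pivotality. One computation then shows that these two conditions correspond, so pivotality is never checked separately on the reconstructed category.

**Credit.** The reconstructed category in §6 is that of [HPT1, §6]; see also [MPP]. Cutting along arcs modulo sliding is the gluing principle of skein theory, going back to Yetter and Walker; see [Co, RST]. We prove the case we need. The operation $w_a$ in §5 also underlies the traciator of [HPT2]. Strictifying by a bijective-on-objects factorization is a standard device [Po], as is describing a tensor product by whiskerings [PR].

**Standard facts used.** We use no result of [HPT1] or [HPT2]. Besides Mac Lane's strictification theorem and elementary properties of duals, we use the following.

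**(a)** Let $\mathsf{TL}$ be the strict monoidal category whose objects are the integers $n\geq0$ and whose morphisms $n\to k$ are *diagrams*. A diagram is an isotopy class of compact 1-manifolds in a rectangle, with $n$ endpoints at the bottom and $k$ at the top. Closed loops are retained. Suppose $\cap:m\otimes m\to\mathbf 1$ and $\cup:\mathbf 1\to m\otimes m$ satisfy both zigzag equations in a strict monoidal category. Then there is a strict monoidal functor from $\mathsf{TL}$ sending the strand, cap and cup to $m,\cap,\cup$ [FY, DP].

**(b)** A linear category $\mathcal B$ has a completion $\widehat{\mathcal B}$ under finite direct sums and summands. Linear and multilinear functors into categories complete in this sense extend to the completion, uniquely up to isomorphism. Natural transformations extend uniquely. In particular, monoidal structures, duals, pivotal structures and half-braidings extend.

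**(c)** Sard's theorem, isotopy extension, and the fact that a diffeomorphism of a disc fixing the boundary is isotopic to the identity relative to the boundary [Sm].

## 2. Definitions

We take $\mathcal C$ to be strict, with braiding $\beta$, and suppress associators and unitors elsewhere. Juxtaposition denotes the tensor product of objects and the composition of morphisms.

### Categories

Duals come with maps $\mathrm{ev}_x:x^*x\to\mathbf 1$ and $\mathrm{coev}_x:\mathbf 1\to xx^*$. A pivotal structure $\varphi_x:x\to x^{**}$ gives $\widetilde{\mathrm{ev}}_x=\mathrm{ev}_{x^*}(\varphi_x\otimes1):xx^*\to\mathbf 1$. Naturality of $\varphi$ with respect to $f:x\to y$ is equivalent to
$$\widetilde{\mathrm{ev}}_y(f\otimes1_{y^*})=\widetilde{\mathrm{ev}}_x(1_x\otimes f^*).\tag{1}$$
The twist of $\mathcal C$ is
$$\theta_c=(1_c\otimes\widetilde{\mathrm{ev}}_c)(\beta_{c,c}\otimes1_{c^*})(1_c\otimes\mathrm{coev}_c).\tag{2}$$
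An object $m$ is *symmetrically self-dual* if it is identified with $m^*$ in such a way that $\widetilde{\mathrm{ev}}_m=\mathrm{ev}_m$. This is the condition $\psi^*\varphi_m=\psi$ of [HPT1]. We then write $\cap=\mathrm{ev}_m$ and $\cup=\mathrm{coev}_m$.

An object of $\mathsf{ModTens}_*$ is a linear pivotal category $\mathcal M$, with finite direct sums and idempotent complete, together with:

- a braided pivotal tensor functor $c\mapsto(\Phi(c),e_{c,-})$ from $\mathcal C$ to the centre $\mathcal Z(\mathcal M)$, where $e_{c,x}:\Phi(c)x\to x\Phi(c)$, such that $\Phi$ has a right adjoint;
- a symmetrically self-dual object $m$ such that every object is a summand of a sum of objects $\Phi(c)m^n$.

A morphism is represented by a pivotal tensor functor $G:\mathcal M\to\mathcal M'$ that preserves $m$ and $\cap$, together with a monoidal isomorphism $\gamma:\Phi'\Rightarrow G\Phi$ that intertwines $e'_{c,Gx}$ with $G(e_{c,x})$. Two such pairs are identified if they are related by a monoidal isomorphism that is compatible with $\gamma$ and is the identity at $m$. This category is called $\tau_{\le1}(\mathsf{ModTens}_*)$ in [HPT1].

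### Tangles

An *anchored planar tangle*, or just *tangle*, of type $(k_1,\dots,k_r;k_0)$ is a disc with $r$ input discs ("boxes") removed. It carries disjoint strands with $k_i$ endpoints on the $i$th boundary circle, the outer circle being the $0$th. Each circle has an anchor point away from the strands. Non-crossing *anchor lines* join the outer anchor point to the inner ones. They may cross strands, and their clockwise order at the outer anchor point numbers the boxes.

Tangles are taken up to isotopy, during which boxes may move and rotate. The composite $T\circ_iU$ inserts $U$ in the $i$th box of $T$ and continues the anchor lines of $U$ parallel to the $i$th anchor line of $T$.

Until §6 we draw all discs as rectangles, with endpoints on top and the anchor point at the bottom. We spread the feet of the anchor lines along the bottom edge, where they are ordered from left to right.

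Write $\cup_a$ and $\cap_a$ for $a$ nested cups and caps, $1_a$ for $a$ vertical strands, and $S^*$ for the rotation of a diagram $S$ by $\pi$. Let $I_k$ be the identity tangle and $\varnothing$ the empty tangle. We use three operations.

- $DT$ stacks a diagram $D$ on top of $T$.
- $T\otimes U$ places $T$ and $U$ side by side.
- $W_a(T)$ places $T$ inside $a$ nested cups and extends its anchor lines down across them.

```
   a   k   a
   |   |   |
   | [ T ] |        W_a(T)    (anchor lines dotted)
   |   :   |
    \__:__/
       :
```

These operations satisfy
$$\begin{gathered}
W_0(T)=T,\qquad W_a(W_{a'}(T))=W_{a+a'}(T),\qquad W_a(DT)=(1_a\otimes D\otimes1_a)W_a(T),\\
W_a(\varnothing)=\cup_a,\qquad W_a(T\otimes U)=(1\otimes\cap_a\otimes1)\big(W_a(T)\otimes W_a(U)\big).
\end{gathered}\tag{3}$$
For the last identity, push the cups up between $T$ and $U$.

An *anchored planar algebra* consists of objects $P[k]\in\mathcal C$ and maps $Z(T):P[k_1]\cdots P[k_r]\to P[k_0]$ satisfying four axioms.

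- *Identity:* $Z(I_k)=1$.
- *Composition:* $Z(T\circ_iU)=Z(T)(1\otimes Z(U)\otimes1)$.
- *Braiding:* $Z(L)=Z(R)\,\beta_{P[j],P[i+k]}$.
- *Twist:* $Z(\Theta_n)=\theta_{P[n]}$.

In $L$ and $R$, a box with $j$ strands sits between the first $i$ and the last $k$ strands of a box with $i+k$ strands. Its anchor line passes the other box on the left, across the $i$ strands, in $L$. It passes on the right, across the $k$ strands, in $R$. In $\Theta_n$ the strands are radial and the anchor line winds once clockwise on its way in. Straightening the anchor lines gives
$$\begin{aligned}
L&=(1_{i+j}\otimes\cap_i\otimes1_k)\big(W_i(I_j)\otimes I_{i+k}\big),\\
R&=(1_i\otimes\cap_k\otimes1_{j+k})\big(I_{i+k}\otimes W_k(I_j)\big),\\
\Theta_n&=(1_n\otimes\cap_n)W_n(I_n).
\end{aligned}\tag{4}$$

A morphism of algebras is a sequence of maps $H_k:P[k]\to P'[k]$ commuting with all tangles. A *weak algebra* is defined in the same way, but without the twist axiom.

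## 3. Cutting along the anchor lines

A *cut form* of a tangle is an expression
$$T=D\big(W_{a_1}(I_{k_1})\otimes\cdots\otimes W_{a_r}(I_{k_r})\big)\tag{5}$$
with $D$ a diagram. A *slide* changes a cut form by making, in one factor, the replacement
$$(S\otimes1_k\otimes1_a)\,W_a(I_k)\ \longleftrightarrow\ (1_{a'}\otimes1_k\otimes S^*)\,W_{a'}(I_k).\tag{6}$$
Here $S:a\to a'$ is a diagram, and $S$ or $S^*$ is regarded as part of $D$.

**Lemma 2.** *Every tangle has a cut form, and any two cut forms of it are related by slides.*

*Proof.* Thicken each anchor line to a thin band foliated by parallel arcs, one of which is the anchor line. Keep the two ends of each band away from the strands. By Sard's theorem, almost every arc is transverse to the strands. Choose a transverse arc in each band, and let the $i$th meet the strands $a_i$ times.

A thin neighbourhood of this arc together with the $i$th box is a copy of $W_{a_i}(I_{k_i})$. Each such neighbourhood is a disc meeting the outer boundary in an interval, so removing all of them leaves a disc. That disc contains only strands. It defines a diagram $D$, unambiguously by (c), and (5) holds.

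Now choose a second transverse arc in one band. The strip between the two arcs contains a diagram. If we cut along the right-hand arc, the strip joins $D$ on the left of the box, where it reads as some $S$. If we cut along the left-hand arc, it joins $D$ on the right of the box, where it reads as $S^*$. So the two cut forms differ by a slide.

Finally, carry sufficiently thin bands along an isotopy of tangles. At each time we obtain a cut form, well defined up to slides. Arcs that are transverse at one time remain transverse at nearby times, and they give the same $a_i$ and the same $D$. The class of the cut form modulo slides is therefore locally constant in time, hence constant. ∎

## 4. Strict models

Let $\mathcal A=\mathcal C\times\mathsf{TL}$. Write $cm^n$ for the object $(c,n)$ and $1_n$ for the identity of $m^n$. The letters $b,c,d$ will denote objects of $\mathcal C$. The two factors of $\mathcal A$ commute strictly:
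$$cm^n=m^nc,\qquad u\otimes D=D\otimes u\quad\text{for }u\text{ in }\mathcal C\text{ and }D\text{ in }\mathsf{TL}.$$
We use this constantly. The category $\mathcal A$ has duals $(cm^n)^*=c^*m^n$, a pivotal structure $\varphi_c\otimes1_n$, and half-braidings $e_{b,cm^n}=\beta_{b,c}\otimes1_n$.

**Definition.** A *model* is a linear strict monoidal category $\mathcal B$ with the same objects as $\mathcal A$, together with a strict monoidal functor $J:\mathcal A\to\mathcal B$ that is the identity on objects and is linear on $\mathcal C$. We usually omit $J$ from formulas. We require:

- **(M1)** The maps $e_{b,x}$ are natural with respect to all morphisms $x\to y$ of $\mathcal B$.
- **(M2)** For each $k$ we are given $P[k]\in\mathcal C$ and $\varepsilon_k:P[k]\to m^k$ such that $u\mapsto\varepsilon_ku$ is a bijection $\mathcal C(c,P[k])\to\mathcal B(c,m^k)$ for all $c$.

A model is *pivotal* if $\varphi$ is also natural with respect to all morphisms of $\mathcal B$. A *morphism of models* is a linear strict monoidal functor $G$ with $GJ=J'$. It need not preserve the $\varepsilon_k$.

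For $g:dm^n\to m^k$, condition (M1) says
$$(g\otimes1_b)(\beta_{b,d}\otimes1_n)=1_b\otimes g.\tag{7}$$
Put $\varepsilon_{n,k}=(1_k\otimes\cap_n)(\varepsilon_{k+n}\otimes1_n):P[k+n]\,m^n\to m^k$. Apply (M2) to $\mathcal B(d^*c,m^{k+n})$ and move $d$ and $m^n$ across by duality. This gives a linear bijection
$$\Psi:\mathcal C(c,d\,P[k+n])\longrightarrow\mathcal B(cm^n,dm^k),\qquad\Psi(f)=(1_d\otimes\varepsilon_{n,k})(f\otimes1_n).\tag{8}$$
In particular, *$\mathcal B$ is generated under composition and tensor product by $J(\mathcal A)$ and the $\varepsilon_k$.*

**Proposition 3.** *Completion $\mathcal B\mapsto\widehat{\mathcal B}$ is an equivalence from pivotal models to $\mathsf{ModTens}_*$.*

*Proof.* Let $\mathcal B$ be a pivotal model and put $\Phi=J|_{\mathcal C}$. The maps $e$ and $\varphi$ are natural by assumption. All the other identities required of $e$, $\varphi$, $\Phi$ and $m$ already hold in $\mathcal A$. These structures extend to $\widehat{\mathcal B}$ by (b), and $m$ generates.

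By (8), the functor $c\mapsto\mathcal B(c,dm^k)$ is represented by $d\,P[k]$. Sums and summands of representable functors on $\mathcal C$ are representable, so $\Phi:\mathcal C\to\widehat{\mathcal B}$ has a right adjoint. A morphism of models fixes everything coming from $\mathcal A$, so it extends to a morphism in $\mathsf{ModTens}_*$ with $\gamma=1$.

*Essential surjectivity.* Let $(\mathcal M,m)$ be given. The tensor product $\mathcal Z(\mathcal M)\times\mathcal M\to\mathcal M$ is a monoidal functor, with structure maps $zxz'x'\to zz'xx'$ given by the inverse half-braiding of $z'$. Together with (a), this gives a monoidal functor
$$F:\mathcal A\to\mathcal M,\qquad F(cm^n)=\Phi(c)m^n.$$
Set $\mathcal B(x,y)=\mathcal M(Fx,Fy)$, and transport the tensor product of morphisms along the structure maps of $F$. Their coherence makes $\mathcal B$ strict monoidal. Thus $F$ factors as a strict monoidal functor $J:\mathcal A\to\mathcal B$ followed by a fully faithful monoidal functor $K:\mathcal B\to\mathcal M$.

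Pull the half-braidings and the pivotal structure of $\mathcal M$ back along $K$. We claim that they equal $J(e_{b,x})$ and $J(\varphi_x)$. By multiplicativity, it suffices to check $x=c$ and $x=m$. For $x=c$, the claim says that $\mathcal C\to\mathcal Z(\mathcal M)$ is braided and pivotal. For $x=m$, the half-braiding cancels against the structure map of $F$, and the claim about $\varphi_m$ is symmetric self-duality.

Hence (M1) holds and $\varphi$ is natural. The adjunction gives (M2) with $P[k]=\operatorname{Tr}(m^k)$. The extension $\widehat K:\widehat{\mathcal B}\to\mathcal M$ preserves all the structure and is fully faithful. It is essentially surjective because $m$ generates. Choosing a quasi-inverse that sends $m$ to $m$ shows that it is an isomorphism in $\mathsf{ModTens}_*$.

*Fullness.* Given $(G,\gamma):\widehat{\mathcal B}\to\widehat{\mathcal B'}$, define
$$\kappa_{cm^n}:\ cm^n\xrightarrow{\ \gamma_c\otimes1\ }G(c)G(m)^n\cong G(cm^n).$$
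This is natural on $\mathcal C$ because $\gamma$ is. It is natural on $\mathsf{TL}$ because $G$ preserves $\cap$, and hence $\cup$.

It is also monoidal. Indeed, $\gamma$ is monoidal and the structure maps of $G$ are associative, so only the pairs $(m^n,d)$ need checking. For these the condition is that $\gamma_d$ intertwines the half-braidings with $m^n$, which are identities in both models.

Therefore $G_0(f)=\kappa_y^{-1}G(f)\kappa_x$, for $f:x\to y$, is a morphism of models. Since $\kappa_c=\gamma_c$ and $\kappa_m=1$, the extension of $\kappa$ identifies $\widehat{G_0}$ with $(G,\gamma)$.

*Faithfulness.* An isomorphism identifying $\widehat{G_0}$ with $\widehat{G_1}$ is the identity at every $c$ and at $m$. Being monoidal, it is the identity on all of $\mathcal B$. So $G_0=G_1$. ∎

## 5. From models to algebras

Let $\mathcal B$ be a model. For $f:c\to m^k$, define
$$w_a(f)=(1_a\otimes f\otimes1_a)(1_c\otimes\cup_a):\quad c\longrightarrow cm^{2a}=m^acm^a\longrightarrow m^{a+k+a}.$$
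For a tangle in cut form (5) and morphisms $f_i:c_i\to m^{k_i}$, define the *evaluation*
$$T(f_1,\dots,f_r)=D\big(w_{a_1}(f_1)\otimes\cdots\otimes w_{a_r}(f_r)\big):\ c_1\cdots c_r\to m^{k_0}.\tag{9}$$
Using (M2), define $Z(T)$ by
$$\varepsilon_{k_0}Z(T)=T(\varepsilon_{k_1},\dots,\varepsilon_{k_r}).$$

**Proposition 4.** *This defines a weak algebra $\Lambda\mathcal B=(P,Z)$, and $\Lambda$ is a faithful functor from models to weak algebras.*

*Proof. Independence of the cut form.* For $S:a\to a'$ we have $(S\otimes1_a)\cup_a=(1_{a'}\otimes S^*)\cup_{a'}$ in $\mathsf{TL}$. Tensor this with $1_c$ and follow it by $1_{a'}\otimes f\otimes1_a$. The result is
$$(S\otimes1_k\otimes1_a)\,w_a(f)=(1_{a'}\otimes1_k\otimes S^*)\,w_{a'}(f).$$
So (9) is invariant under slides. By Lemma 2, it depends only on $T$.

*Identity and composition.* Clearly $I_k(f)=f$. The identities (3) also hold for $w_a$, with morphisms in place of tangles. Three of them are immediate. The other two reduce to
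$$(1_a\otimes\cup_{a'}\otimes1_a)\cup_a=\cup_{a+a'},\qquad(1_a\otimes\cap_a\otimes1_a)(\cup_a\otimes\cup_a)=\cup_a.$$

It follows that evaluation turns the three operations on tangles into composition with $D$, tensor product, and $w_a$. For the first two this is the definition. For the third, the identities (3) bring $W_a(T)$ to cut form, and the same steps apply to $w_a$.

Now $T\circ_iU$ is obtained by substituting $U$ for $I_{k_i}$ in (5). Therefore
$$(T\circ_iU)(\dots)=T(\dots,U(\dots),\dots).$$
Also $w_a(fu)=w_a(f)u$ for $u$ in $\mathcal C$, so
$$T(\varepsilon_{k_1}u_1,\dots,\varepsilon_{k_r}u_r)=\varepsilon_{k_0}Z(T)(u_1\otimes\cdots\otimes u_r).\tag{10}$$
Taking $u_i=Z(U)$ and all other $u_j=1$ gives the composition axiom.

*Braiding.* For $f:c\to m^j$, the zigzag equations give
$$(1_{a+j}\otimes\cap_a)(w_a(f)\otimes1_a)=1_a\otimes f,\qquad(\cap_a\otimes1_{j+a})(1_a\otimes w_a(f))=f\otimes1_a.\tag{11}$$
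For $g:d\to m^{i+k}$, it follows from (4) and (11) that
$$L(f,g)=(1_i\otimes f\otimes1_k)(1_c\otimes g),\qquad R(g,f)=(1_i\otimes f\otimes1_k)(g\otimes1_c).$$
By (7), $L(f,g)=R(g,f)\beta_{c,d}$. Taking $f=\varepsilon_j$ and $g=\varepsilon_{i+k}$ gives the braiding axiom.

*Functoriality.* Given $G:\mathcal B\to\mathcal B'$, define $H=\Lambda G$ by $\varepsilon'_kH_k=G(\varepsilon_k)$. This respects identities and composites. The functor $G$ commutes with (9), so (10) gives
$$\varepsilon'_{k_0}H_{k_0}Z(T)=T(G\varepsilon_{k_1},\dots,G\varepsilon_{k_r})=\varepsilon'_{k_0}Z'(T)(H_{k_1}\otimes\cdots\otimes H_{k_r}).$$
Hence $H$ is a morphism of weak algebras. It determines $G$, because $J(\mathcal A)$ and the $\varepsilon_k$ generate $\mathcal B$. ∎

**Proposition 5.** *A model $\mathcal B$ is pivotal if and only if $\Lambda\mathcal B$ satisfies the twist axiom.*

*Proof.* Since $cm^n=m^nc$, duality gives a bijection
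$$\rho:\mathcal B(cm^n,\mathbf 1)\to\mathcal B(c,m^n),\qquad\rho(h)=(1_n\otimes h)(1_c\otimes\cup_n).$$
Apply $\rho$ to the two sides of (1) for a morphism $f:c\to m^n$. The left side is $\cap_n(f\otimes1_n)$, and its image is $\Theta_n(f)$ by (4). The image of the right side is
$$\begin{aligned}
(1_n\otimes\widetilde{\mathrm{ev}}_c)\big(1_c\otimes(1_n\otimes f^*)\cup_n\big)
&=(1_n\otimes\widetilde{\mathrm{ev}}_c)(1_c\otimes f\otimes1_{c^*})(1_c\otimes\mathrm{coev}_c)\\
&=(1_n\otimes\widetilde{\mathrm{ev}}_c)\big((f\otimes1_c)\beta_{c,c}\otimes1_{c^*}\big)(1_c\otimes\mathrm{coev}_c)\\
&=f\,\theta_c.
\end{aligned}$$
The three steps use the definition of $f^*$, then (7), then (2).

Taking $f=\varepsilon_n$, we see that $Z(\Theta_n)=\theta_{P[n]}$ exactly when $\varphi$ is natural with respect to $\varepsilon_n$. The morphisms for which $\varphi$ is natural include $J(\mathcal A)$. They are closed under composition and, since $\varphi$ is monoidal, under tensor product. So naturality for all the $\varepsilon_n$ is equivalent to naturality on $\mathcal B$. ∎

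## 6. From algebras to models

Let $(P,Z)$ be a weak algebra and write $E(n,k)=P[k+n]$. We now draw a disc of this type with its anchor point on the left, its first $k$ endpoints on top, and its last $n$ at the bottom.

Call a tangle drawn in this way *level* if its boxes are at different heights and its anchor lines run horizontally to the left edge. The boxes are then numbered from top to bottom. Applying $Z$ to three kinds of level tangle gives the following maps.

- $[D]:\mathbf 1\to E(n,k)$ comes from a diagram $D:n\to k$, with no boxes.
- $\mu:E(k,l)E(n,k)\to E(n,l)$ comes from one box stacked on another.
- $s_{p,q}:E(n,k)\to E(p+n+q,\,p+k+q)$ comes from one box with $p$ vertical strands on its left and $q$ on its right.

Substituting into the last two tangles just stacks level tangles or adds vertical strands to them. So in each of the following identities, the two sides are $Z$ of the same level tangle:
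$$\begin{gathered}
\mu(\mu\otimes1)=\mu(1\otimes\mu),\qquad\mu([1_k]\otimes1)=1=\mu(1\otimes[1_n]),\qquad\mu([D]\otimes[D'])=[DD'],\\
s_{p,q}\,\mu=\mu(s_{p,q}\otimes s_{p,q}),\quad s_{p,q}[D]=[1_p\otimes D\otimes1_q],\quad s_{p,q}s_{p',q'}=s_{p+p',q+q'},\quad s_{0,0}=1.
\end{gathered}\tag{12}$$

Let $E=E(n,k)$ and $E'=E(n',k')$. There are two level ways to put these boxes side by side. They give maps
$$t=\mu(s_{0,k'}\otimes s_{n,0}),\qquad t'=\mu(s_{k,0}\otimes s_{0,n'})$$
from $EE'$ and $E'E$, respectively, to $E(n+n',k+k')$.

```
          k    k'                    k    k'
          |    |                     |    |
     ....[E]   |                .....|...[E']
 t:       |    |           t':       |    |
     .....|...[E']              ....[E]   |
          |    |                     |    |
          n    n'                    n    n'
```

In both tangles, the box $E'$ sits between the first $k$ and the last $n$ strands of $E$. Its anchor line crosses the last $n$ in $t$ and the first $k$ in $t'$. These are therefore the tangles $R$ and $L$, and the braiding axiom says
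$$t'=t\,\beta_{E',E}.\tag{13}$$

Define $\Delta P$ to have the objects of $\mathcal A$, with
$$\Delta P(cm^n,dm^k)=\mathcal C(c,d\,E(n,k)),\qquad g\bullet f=(1\otimes\mu)(g\otimes1)f,\qquad J(u,D)=u\otimes[D].$$
We write $\bullet$ and $\boxtimes$ for composition and tensor product in $\Delta P$, to distinguish them from those of $\mathcal C$. By the first line of (12), $\Delta P$ is a linear category and $J$ is a functor.

**Proposition 6.** *The category $\Delta P$ has the structure of a model, $\Delta$ is a functor, and $\Lambda\Delta=\mathrm{id}$.*

*Proof. Tensor product.* For $f:c\to dE$ and an object $z=bm^p$, define the whiskerings
$$z\triangleright f=1_b\otimes\big((1_d\otimes s_{p,0})f\big),\qquad f\triangleleft z=(1_{db}\otimes s_{0,p})(1_d\otimes\beta_{b,E}^{-1})(f\otimes1_b).$$
The braiding is multiplicative in both variables, and by naturality it commutes with $\mu$, $s_{p,q}$ and $[D]$. Together with the second line of (12), this shows three things:

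- $z\triangleright-$ and $-\triangleleft z$ are functors;
- they form commuting strict left and right actions of the monoid of objects;
- $J$ carries tensoring with $1_z$ to these actions.

Such actions define a strict monoidal structure as soon as the interchange law holds. To check it, let $f:c\to dE$ and $g:c'\to d'E'$ represent morphisms $x\to y$ and $x'\to y'$. Put
$$h=(1_d\otimes\beta_{d',E}^{-1}\otimes1_{E'})(f\otimes g):\ cc'\to dd'EE'.$$
Then
$$\begin{aligned}
(f\triangleleft y')\bullet(x\triangleright g)&=(1_{dd'}\otimes t)\,h,\\
(y\triangleright g)\bullet(f\triangleleft x')&=(1_{dd'}\otimes t')(1_d\otimes\beta_{d'E',E}^{-1})(f\otimes g)=(1_{dd'}\otimes t'\beta_{E',E}^{-1})\,h.
\end{aligned}$$
These agree by (13). Their common value is $f\boxtimes g$, and $J$ is strict monoidal.

*The model axioms.* Condition (M1) follows from naturality of $\beta$:
$$(f\triangleleft b)\bullet J(e_{b,x})=(1_d\otimes\beta_{b,E}^{-1})(f\otimes1_b)\beta_{b,c}=(\beta_{b,d}\otimes1_E)(1_b\otimes f)=J(e_{b,y})\bullet(b\triangleright f).$$
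Since $\Delta P(c,m^k)=\mathcal C(c,P[k])$, condition (M2) holds with $\varepsilon_k=1_{P[k]}$.

*Functoriality.* A morphism $H:P\to P'$ commutes with $[D]$, $\mu$ and $s_{p,q}$. Hence $\Delta H(f)=(1_d\otimes H_{k+n})f$ is a morphism of models. This is functorial in $H$, and $\Lambda\Delta H=H$.

*Recovering $Z$.* For $f:c\to P[k]$ and $g:d\to P[l]$, the operations used in (9) are computed in $\Delta P$ as follows:
$$\begin{aligned}
J(D)\bullet f&=\mu([D]\otimes f)=Z(DI_k)\,f,\\
f\boxtimes g&=t\,(f\otimes g)=Z(I_k\otimes I_l)(f\otimes g),\\
w_a(f)&=\mu(s_{a,a}f\otimes[\cup_a])=Z(W_a(I_k))\,f.
\end{aligned}$$
The identity of the unit object is $Z(\varnothing)$. Applying the composition axiom to a cut form now gives $T(\varepsilon_{k_1},\dots,\varepsilon_{k_r})=Z(T)$. Hence $\Lambda\Delta P=P$. ∎

**Proposition 7.** *For every model $\mathcal B$, the bijections (8) form an isomorphism of models $\Psi:\Delta\Lambda\mathcal B\to\mathcal B$.*

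*Proof.* Bend the bottom endpoints up around the right side. The tangles defining $[D]$, $\mu$ and $s_{p,q}$ then have the cut forms
$$(D\otimes1_n)\cup_n,\qquad(1_l\otimes\cap_k\otimes1_n)(I_{l+k}\otimes I_{k+n}),\qquad(1_{p+k}\otimes\cup_q\otimes1_{n+p})W_p(I_{k+n}).$$
Evaluate these by (9) and bend the endpoints back down, using the zigzag equations and (11). We obtain
$$\begin{aligned}
\varepsilon_{n,k}([D]\otimes1_n)&=D,\\
\varepsilon_{n,l}(\mu\otimes1_n)&=\varepsilon_{k,l}(1\otimes\varepsilon_{n,k}),\\
\varepsilon_{p+n+q,\,p+k+q}(s_{p,q}\otimes1_{p+n+q})&=1_p\otimes\varepsilon_{n,k}\otimes1_q.
\end{aligned}$$

The first equation gives $\Psi J=J$. The second gives
$$\Psi(g\bullet f)=(1\otimes\varepsilon_{k,l})(g\otimes\varepsilon_{n,k})(f\otimes1_n)=\Psi(g)\Psi(f).$$
The third shows that $\Psi$ preserves whiskering by $m^p$ on either side.

Left whiskering by $b\in\mathcal C$ is preserved by the definition (8). For right whiskering, apply (7) to $\varepsilon_{n,k}$:
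$$\begin{aligned}
\Psi(f\triangleleft b)&=(1_{db}\otimes\varepsilon_{n,k})(1_d\otimes\beta_{b,E}^{-1}\otimes1_n)(f\otimes1_b\otimes1_n)\\
&=(1_d\otimes\varepsilon_{n,k}\otimes1_b)(f\otimes1_n\otimes1_b)=\Psi(f)\otimes1_b.
\end{aligned}$$
So $\Psi$ is a strict monoidal functor. It is the identity on objects and a linear bijection on morphisms. ∎

## 7. Proof of Theorem 1

By Proposition 6, $\Lambda\Delta=\mathrm{id}$, so $\Delta$ is faithful. For any $G:\Delta P\to\Delta P'$, the morphisms $G$ and $\Delta\Lambda G$ have the same image under $\Lambda$. They are therefore equal by Proposition 4, so $\Delta$ is full. It is essentially surjective by Proposition 7.

Thus $\Lambda$ and $\Delta$ are inverse equivalences between models and weak algebras. By Proposition 5, they restrict to an equivalence between pivotal models and anchored planar algebras. By Proposition 3, pivotal models are equivalent to $\mathsf{ModTens}_*$, and the model of $(\mathcal M,m)$ has $P[k]=\operatorname{Tr}(m^{\otimes k})$. ∎
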